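\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\pure}{pure}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\rH}{\widetilde{H}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Obstructions to shellability and partitionability\\ in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An obstruction to a property of simplicial complexes is a complex that lacks
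the property although all its proper restrictions have it. We prove that a
complex of dimension at most $3$ is shellable whenever all its restrictions
are sequentially Cohen-Macaulay. Hence the obstructions to these two
properties coincide in dimension $3$. We show that they have at most $10$
vertices, and that this bound is attained. This proves the finiteness
conjecture of Wachs in dimension $3$. In contrast, we construct infinitely
many obstructions to partitionability in every dimension $d\ge3$. Thus the
obstructions to partitionability are finite in number, and agree with those to
shellability, exactly in dimensions $\le2$.
\end{abstract}

\section{Introduction}

All simplicial complexes in this paper are finite and abstract. We write
$V(\Gamma)$ for the vertex set of $\Gamma$, and $\Gamma[X]$ for the
\textit{restriction} of $\Gamma$ to $X$, which consists of the faces contained
in $X$. The \textit{pure $i$-skeleton} $\pure_i(\Gamma)$ is the subcomplex
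generated by the $i$-dimensional faces. The complex with no faces is called
\textit{void}; it differs from $\{\emptyset\}$, and a cone over it is void. We
abbreviate $X\cup\{t\}$, $X\setminus\{t\}$ and $\{x,y\}$ by $X+t$, $X-t$ and
$xy$.

A \textit{shelling} is an ordering of the facets in which each facet $\sigma$
after the first meets the complex generated by its predecessors in a pure
complex of dimension $\dim\sigma-1$. The complex itself need not be pure
\cite{BW1,BW2}. A complex is \textit{partitionable} if it is a disjoint union
of intervals $[\tau_\sigma,\sigma]$, one for each facet $\sigma$. A pure
complex is \textit{Cohen-Macaulay} if the link of each face, including
$\emptyset$, has no reduced homology below its dimension. A complex is
\textit{sequentially Cohen-Macaulay} if all its pure skeletons are
Cohen-Macaulay \cite{D}. Homology is taken over an arbitrary fixed field $\K$.

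Let $\mathcal P$ be a property of complexes. We call $\Gamma$
\textit{hereditary-$\mathcal P$} if every restriction of $\Gamma$, including
$\Gamma$, satisfies $\mathcal P$. We call $\Gamma$ an \textit{obstruction to
$\mathcal P$} if it fails $\mathcal P$ while its proper restrictions satisfy
$\mathcal P$. The study of obstructions to shellability began with the
following result.

\begin{thm}[Wachs \cite{W1}]\label{thm:wachs}
An obstruction to shellability of dimension at most $2$ has at most $7$
vertices.
\end{thm}

Wachs asked whether each dimension has only finitely many obstructions to
shellability, and how many vertices they can have. She later conjectured
finiteness \cite[Conjecture~3.1.15]{W2}. Woodroofe determined the obstructions
that are flag complexes \cite{Wo1} and studied those with at most $6$ vertices
by computer \cite{Wo2}. Hachimori and Kashiwabara listed the obstructions of
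dimension $2$ and deduced the following.

\begin{thm}[Hachimori and Kashiwabara \cite{HK1}]\label{thm:hk}
In dimensions at most $2$, shellability, partitionability and sequential
Cohen-Macaulayness have the same obstructions.
\end{thm}

They asked, for each of the three properties, whether the number of
obstructions is finite in every dimension. They also asked whether the three
sets of obstructions always coincide; see \cite{H} for a later discussion. We
answer both questions completely in dimension $3$, and for partitionability we
answer them in all dimensions.

In Section~\ref{sec:shell} we prove that every hereditary-sequentially
Cohen-Macaulay complex of dimension at most $3$ is shellable
(Theorem~\ref{thm:main}). So shellability and sequential Cohen-Macaulayness
still have the same obstructions in dimension $3$. The proof does not use a
classification of obstructions.

In Section~\ref{sec:bound} we show that the largest $3$-dimensional
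obstructions to shellability have exactly $10$ vertices
(Theorem~\ref{thm:ten}). This proves Wachs' conjecture in dimension $3$, with
the optimal bound.

In Section~\ref{sec:part} we construct, for each $d\ge3$, infinitely many
$d$-dimensional obstructions to partitionability that are not obstructions to
either of the other two properties (Theorem~\ref{thm:part}). Therefore
Theorem~\ref{thm:hk} fails in every dimension $d\ge3$.

We do not decide Wachs' conjecture in dimensions $d\ge4$.
Section~\ref{sec:higher} comments on this range.

\section{3-dimensional obstructions to shellability}\label{sec:shell}

We use the following standard facts; see \cite{B,BW1,BW2} and
\cite[Section~3]{HK1}.

\begin{prop}\label{prop:standard}\mbox{}
\begin{enumerate}
\item A shellable complex is partitionable and sequentially Cohen-Macaulay.
\item Partitionability and sequential Cohen-Macaulayness pass to links.
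\item Skeletons, pure skeletons and joins of shellable complexes are shellable.
\item A Cohen-Macaulay complex is strongly connected: any two facets are joined
by a sequence of facets in which consecutive ones share a face of
codimension~$1$.
\end{enumerate}
\end{prop}

The main theorem of this section is the following.

\begin{thm}\label{thm:main}
A simplicial complex of dimension at most $3$ is hereditary-shellable if and
only if it is hereditary-sequentially Cohen-Macaulay.
\end{thm}

Like Wachs in dimension $2$, we add one vertex $v$ at a time and examine the
intersection of its link with the tetrahedra avoiding $v$. This intersection
is a $2$-dimensional Cohen-Macaulay complex. Such complexes need not be
shellable in general, and the main work is to show that this one is.

For a family $\cH$ of $k$-element sets, let $\gen{\cH}$ be the complex it
generates, and put
\[
\cH[X]=\{F\in\cH:F\subseteq X\},\qquad
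\cH/\tau=\{F\setminus\tau:\tau\subseteq F\in\cH\}.
\]
We call $\cH$ \textit{admissible} if $\gen{\cH[X]}$ is void or Cohen-Macaulay
for every $X$. A complex is hereditary-sequentially Cohen-Macaulay exactly
when, for each $i$, its $i$-dimensional faces form an admissible family. If
$\cH$ is admissible then so is $\cH/\tau$, because links of Cohen-Macaulay
complexes are Cohen-Macaulay. A nonempty set $X$ is \textit{spanned} if it is
the union of the members of $\cH[X]$.

\begin{lemma}\label{lem:chain}
Let $\cH$ be admissible, $W$ spanned, and $F\in\cH[W]$. Then there is a chain
of spanned sets $F=W_0\subset W_1\subset\dots\subset W_m=W$ with
$|W_{i+1}\setminus W_i|=1$ for all $i$.
\end{lemma}
\begin{proof}
Suppose $W_i\ne W$. Since $\gen{\cH[W]}$ is strongly connected, some
$F'\in\cH[W]$ that is not contained in $W_i$ differs in only one element from
a member of $\cH[W_i]$. Put $W_{i+1}=W_i\cup F'$.
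\end{proof}

The next lemma extends a Mayer--Vietoris argument of \cite{W1}.

\begin{lemma}\label{lem:meet}
Let $\cH$ be an admissible family of $k$-element sets, and let $v\notin X$. If
$D=\gen{\cH[X]}$ and $L=\gen{(\cH/v)[X]}$ are nonvoid, then $M=D\cap L$ is a
pure Cohen-Macaulay complex of dimension $k-2$.
\end{lemma}
\begin{proof}
Put $\Delta=\gen{\cH[X+v]}=D\cup(v*L)$. For $\sigma\in M$, the complex
$\link_\Delta(\sigma)$ is the union of $\link_D(\sigma)$ and the cone
$v*\link_L(\sigma)$, and these meet in $\link_M(\sigma)$. So the sequence
\[
\rH_{i+1}(\link_\Delta(\sigma))\longrightarrow\rH_i(\link_M(\sigma))
\longrightarrow\rH_i(\link_D(\sigma))
\]
is exact. Both $\Delta$ and $D$ are Cohen-Macaulay of dimension $k-1$, so the
middle group vanishes for $i<k-2-|\sigma|$. If $\sigma$ is a facet of $M$,
this group is nonzero for $i=-1$, whence $|\sigma|\ge k-1$. Since $\dim L=k-2$,
the lemma follows.
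\end{proof}

We say that a triangle can be \textit{attached} to a complex if at least two
of its edges are present, or if one edge is present and the opposite vertex is
not. These are exactly the steps allowed in a shelling. A pure $2$-dimensional
complex $M$ \textit{extends} to $L\supseteq M$ if $L$ can be obtained from $M$
by attaching triangles one at a time.

A set $C$ of edges is \textit{closed} for a family $\cT$ of triangles if no
member of $\cT$ has exactly two edges in $C$. Suppose we attach members of
$\cT$ having at least two edges present for as long as possible. Then the
resulting edge set is closed for $\cT$, and every member of $\cT$ whose edges
are all present belongs to the resulting complex.

A \textit{cochain} will be an antisymmetric $\K$-valued function on ordered
pairs of vertices. It is a \textit{cocycle} on a complex if
$\varphi(x,y)+\varphi(y,z)=\varphi(x,z)$ for every triangle $\{x,y,z\}$. On a
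$2$-dimensional Cohen-Macaulay complex, every cocycle is given on the edges by
$\varphi(x,y)=g(y)-g(x)$ for some function $g$ on the vertices. The following
lemma produces a cocycle whenever the attaching process gets stuck near a
single vertex.

\begin{lemma}\label{lem:cocycle}
Let $C$ be closed for $\cT$, and let $t$ be a vertex such that each member of
$\cT$ avoiding $t$ has all its edges in $C$. Put $h(x)=1$ if $x=t$ or
$tx\in C$, and $h(x)=0$ otherwise. Put $\varphi(x,y)=h(y)-h(x)$ if $xy$ is an
edge of $\gen{\cT}$ outside $C$, and $\varphi(x,y)=0$ otherwise. Then the
following hold.
\begin{enumerate}
\item $\varphi$ is a cocycle on $\gen{\cT}$.
\item If some edge of $\gen{\cT}$ is outside $C$, then $\varphi\ne0$.
\item No edge $xy$ of $\gen{\cT}$ outside $C$ has $h(x)=h(y)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f\in\cT$ have an edge outside $C$. Then $t\in f$, and at most one edge of
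$f$ is in $C$. If there is such an edge, $h$ is constant on it: the value is
$1$ if the edge contains $t$, and $0$ if it is opposite to $t$. Thus
$\varphi(x,y)=h(y)-h(x)$ on all three edges of $f$, which proves (i). Moreover,
$f$ has an edge $tz\notin C$, and $\varphi(t,z)=-1$. This proves (ii).

For (iii), let $xy\notin C$ be an edge of $f$. If $x=t$ then $h(y)=0$, and
likewise with $x$ and $y$ exchanged. Otherwise $f=\{t,x,y\}$, and $tx$, $ty$
cannot both be in $C$.
\end{proof}

Our first application is a form of the theorem of Hachimori and Kashiwabara
\cite{HK2} that the pure $2$-skeleton of a hereditary-shellable $2$-dimensional
complex is extendably shellable. Their theorem generalizes one of Bj\"orner
and Eriksson \cite{BE} on matroids of rank $3$. We give a short proof.

\begin{prop}\label{prop:extend}
Let $\cL$ be an admissible family of triangles. Then every strongly connected
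pure $2$-dimensional subcomplex $M$ of $\gen{\cL}$ extends to $\gen{\cL}$.
\end{prop}
\begin{proof}
Attach members of $\cL$ to $M$ for as long as possible. The result $M'$ is
strongly connected, and its edge set $C$ is closed for $\cL$. List the
triangles of $M'$ so that each one after the first shares an edge with an
earlier one. The vertex sets of the initial segments form a chain
$X_3\subset X_4\subset\dots\subset X_m=V(M')$ with $|X_i|=i$. For each $i$,
the edges of $\gen{\cL[X_i]}$ that lie in $C$ form a connected graph on $X_i$.

We show by induction that $\cL[X_i]\subseteq M'$. This is clear for $i=3$. If
$X_i=X_{i-1}+t$, apply Lemma~\ref{lem:cocycle} to $\cT=\cL[X_i]$. Since
$\gen{\cT}$ is Cohen-Macaulay, we have $\varphi(x,y)=g(y)-g(x)$ on its edges.
As $\varphi$ vanishes on a connected spanning graph, $g$ is constant and
$\varphi=0$. So all edges of $\gen{\cT}$ are in $C$, and $\cT\subseteq M'$.

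If $M'\ne\gen{\cL}$, strong connectivity gives a member of $\cL$ outside $M'$
that shares an edge with $M'$. Its third vertex is not in $X_m$, so it can be
attached. This is a contradiction.
\end{proof}

Now fix an admissible family $\cH$ of tetrahedra and a vertex $v$. For a set
$X$ not containing $v$, put
\[
M_X=\gen{\cH[X]}\cap\gen{(\cH/v)[X]}.
\]
By Lemma~\ref{lem:meet}, $M_X$ is void or Cohen-Macaulay of dimension $2$. The
next proposition is the heart of the proof.

\begin{prop}\label{prop:step}
Let $W$ be spanned, let $u$ and $v$ be distinct vertices outside $W$, and
suppose $M_W$ is nonvoid. Then $M_W$ extends to $M_{W+u}$.
\end{prop}

The difficulty is that $M_{W+u}$ can have new triangles that do not contain
$u$. We prepare two lemmas. In both, $X$ is a spanned subset of $W$ with $M_X$
nonvoid. Put
\[
A_X=\gen{\cH[X]},\qquad B^w_X=\gen{(\cH/w)[X]}\quad(w=u,v),\qquad
E_X=\gen{(\cH/uv)[X]}.
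\]
Then
\[
M_X=A_X\cap B^v_X,\qquad M_{X+u}=(A_X\cup u*B^u_X)\cap(B^v_X\cup u*E_X).
\]
Since $X$ is spanned, $M_X$ and $B^v_X$ have the same vertices.

A triangle $f\subseteq X$ is \textit{shared} if both $f+u$ and $f+v$ belong to
$\cH$. The triangles of $M_{X+u}$ that avoid $u$ are the triangles of $M_X$
and the shared triangles in $X$. We call them \textit{base triangles}. They lie
in $B^v_X$, so their vertices belong to $M_X$. The other triangles of
$M_{X+u}$ are the sets $e+u$, where $e$ is an edge of $E_X\cap B^u_X$.

Let $P_X$ be the set of common vertices of $B^u_X$, $B^v_X$ and $E_X$.
Equivalently, $P_X$ consists of the vertices of $M_X$ that are adjacent to $u$
in $M_{X+u}$. An edge $e$ with $e+u\in M_{X+u}$ is \textit{loose} if it lies
in no base triangle. The edges $e$ with $e+u\in M_{X+u}$ that are not loose
form a graph $G_X$ on the vertex set $P_X$. Both $P_X$ and $G_X$ increase with
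$X$.

\begin{lemma}\label{lem:G}\mbox{}
\begin{enumerate}
\item Let $\varphi$ be a cochain that vanishes on the edges of $A_X$ and is a
cocycle on the shared triangles in $X$. Let $\alpha:P_X\to\K$ satisfy
\begin{equation}\label{eq:alpha}
\varphi(x,y)=\alpha(y)-\alpha(x)\quad\text{for every edge $xy$ of $G_X$.}
\end{equation}
Then $\varphi$ vanishes on the edges of the shared triangles in $X$, and
$\alpha$ is constant.
\item If $P_X\ne\emptyset$, then $G_X$ is connected and has an edge.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We define a cochain $\psi$ on the edges of $M_{X+u}$. On edges of base
triangles, let $\psi=\varphi$. Let $\psi(u,x)=\alpha(x)$ for $x\in P_X$, and
$\psi(u,x)=0$ for the other neighbors of $u$. On a loose edge, let
$\psi(x,y)=\psi(u,y)-\psi(u,x)$. Since $M_{X+u}$ is pure, this covers all its
edges, and $\psi$ is a cocycle by the hypotheses. Hence
$\psi(x,y)=g(y)-g(x)$ for some $g$. Now $\psi$ vanishes on the connected
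complex $M_X$, so $g$ is constant on $V(M_X)$. This set contains $P_X$ and the
vertices of all shared triangles in $X$, and (i) follows.

(ii) Connectivity follows from (i) with $\varphi=0$. Let $x\in P_X$. Its link
in $M_{X+u}$ is a connected graph. This graph contains $u$, and it contains an
edge avoiding $u$ because $x$ lies in a triangle of $M_X$. So it contains
edges $uz$ and $zz'$ with $z'\ne u$. Then $xz$ is an edge of $G_X$.
\end{proof}

Let $\cT_W$ consist of the shared triangles in $W$ and the triangles $e+u$,
where $e$ is an edge of $G_W$. Consider a set $C$ of edges that contains the
edges of $A_W$ and is closed for $\cT_W$. We say that $X$ is \textit{settled
by $C$} if $C$ contains the edges of all shared triangles in $X$, and also the
edges $ux$ for all $x\in P_X$.

\begin{lemma}\label{lem:key}
Let $Y$ and $X=Y+t$ be spanned subsets of $W$ with $M_Y$ nonvoid. If $Y$ is
settled by $C$, then $C$ contains the edges of all shared triangles in $X$.
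\end{lemma}
\begin{proof}
Suppose not. The shared triangles in $X$ that avoid $t$ lie in $Y$. So
Lemma~\ref{lem:cocycle}, applied to the shared triangles in $X$, gives a
function $h$ and a nonzero cocycle $\varphi$. It is supported on edges of
shared triangles and vanishes on $C$, hence on $A_X$. We construct a function
$\alpha$ satisfying \eqref{eq:alpha}, which contradicts Lemma~\ref{lem:G}~(i).

Put $K=\{x\in P_X:ux\in C\}$, so that $K\supseteq P_Y$. Call a vertex
$x\in P_X\setminus K$ \textit{pendant} if $x\ne t$ and $t$ is its only
neighbor in $E_X$. Let $U$ be the set of vertices of $P_X\setminus K$ that are
not pendant.

We claim that $h=1$ on $U$. Let $x\in U$ with $x\ne t$. Since $x$ is not
pendant, it is a vertex of $E_Y$. But $x\notin P_Y$, so $x$ is not a vertex of
$B^w_Y$ for some $w\in\{u,v\}$. On the other hand, $x$ is a vertex of
$A_X\cap B^w_X$, which is pure of dimension $2$ by Lemma~\ref{lem:meet}. A
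triangle of this complex containing $x$ does not lie in $Y$, so it contains
$t$. Thus $tx$ is an edge of $A_X$, and $h(x)=1$ as claimed.

Define $\alpha=0$ on $K$ and $\alpha=1$ on $U$. Let $xy$ be an edge of $G_X$
with both ends in $K\cup U$. Recall that $C$ is closed for the triangle
$\{u,x,y\}$. If $xy\in C$, then $x$ and $y$ are both in $K$ or both in $U$, so
both sides of \eqref{eq:alpha} vanish. If $xy\notin C$, then $x$ and $y$ are
not both in $K$, say $x\in U$. In this case $xy$ is not in $A_X$, so it is an
edge of a shared triangle. Since $h(x)=1$, Lemma~\ref{lem:cocycle}~(iii) gives
$h(y)=0$. Hence $y\in K$, and both sides of \eqref{eq:alpha} equal $-1$.

Finally, by Lemma~\ref{lem:G}~(ii), a pendant vertex $x$ lies on exactly one
edge of $G_X$, namely $tx$. Here $t\in K\cup U$, and we put
$\alpha(x)=\alpha(t)+\varphi(t,x)$. Now \eqref{eq:alpha} holds on all of $G_X$.
\end{proof}

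\begin{proof}[Proof of Proposition~\ref{prop:step}]
Take a chain $W_0\subset\dots\subset W_m=W$ as in Lemma~\ref{lem:chain}, where
$W_0$ is a tetrahedron containing a triangle of $M_W$. Then every $M_{W_i}$ is
nonvoid. We extend $M_W$ in three stages.

During the first two stages, $C$ denotes the set of edges that belong to the
current complex or to $A_W$. An edge of a member of $\cT_W$ that belongs to
$A_W$ also belongs to $B^v_W$, and hence to $M_W$. Thus an edge of a member of
$\cT_W$ is in $C$ exactly when it is in the current complex.

\textit{Stage 1.} Attach shared triangles having at least two edges present
for as long as possible. Afterwards $C$ is closed for $\cT_W$, since it has no
edge at $u$. All pairs in $W_0$ are in $C$. By Lemma~\ref{lem:key} and
induction, $W_i$ is settled by $C$ as long as $P_{W_i}=\emptyset$.

If $P_W=\emptyset$, then all shared triangles have been attached. In this case
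no triangle of $M_{W+u}$ contains $u$, since otherwise $M_{W+u}$ would be
disconnected. So we are done. Otherwise, let $j$ be the least index with
$P_{W_j}\ne\emptyset$. Then $C$ contains the edges of all shared triangles in
$W_j$, by Lemma~\ref{lem:key} if $j>0$ and trivially if $j=0$. In particular,
all edges of $G_{W_j}$ are present.

\textit{Stage 2.} By Lemma~\ref{lem:G}~(ii), $G_{W_j}$ has an edge $e$. Attach
$e+u$, which is allowed because $u$ is a new vertex. Then attach members of
$\cT_W$ having at least two edges present for as long as possible.

Let $i\ge j$, and suppose $C$ contains the edges of all shared triangles in
$W_i$. Then it contains all edges of $G_{W_i}$. This graph is connected and
contains $e$, so closedness gives $ux\in C$ for all $x\in P_{W_i}$. Thus $W_i$
is settled. By Lemma~\ref{lem:key} and induction, $W$ is settled. Hence the
current complex contains every member of $\cT_W$.

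\textit{Stage 3.} It remains to attach the triangles $\{u,x,y\}$ with $xy$
loose. The link of $u$ in $M_{W+u}$ is a connected graph containing $G_W$.
List the loose edges so that each one meets $G_W$ or an earlier loose edge.
When $xy$ is reached, one of $ux$ and $uy$ is present, say $ux$. If $uy$ is
not present, then $y$ is neither in $P_W$ nor on an earlier loose edge, so $y$
is a new vertex. In either case $\{u,x,y\}$ can be attached.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One direction is Proposition~\ref{prop:standard}~(i). For the other, it is
enough to shell a hereditary-sequentially Cohen-Macaulay complex $\Gamma$ of
dimension at most $3$. Let $\cH$ be its family of tetrahedra.

We first show by induction on $|X|$ that $\gen{\cH[X]}$ is shellable for every
spanned $X$. This is trivial for $|X|=4$. Otherwise Lemma~\ref{lem:chain} gives
$X=W+v$ with $W$ spanned. Then $D=\gen{\cH[W]}$ is shellable, and
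$L=\gen{(\cH/v)[W]}$ is nonvoid.

Choose a chain $W_0\subset\dots\subset W_m=W$ such that $W_0$ contains a
triangle of $M_W=D\cap L$. The complex $M_{W_0}$ is generated by triangles of
one tetrahedron, so it is shellable. By Proposition~\ref{prop:step}, each
$M_{W_i}$ extends to $M_{W_{i+1}}$. Hence $M_W$ is shellable, and it extends to
$L$ by Proposition~\ref{prop:extend}. So $L$ has a shelling $f_1,\dots,f_s$
whose first $r$ triangles are those of $M_W$.

After a shelling of $D$, list $f_1+v,\dots,f_s+v$. Put
$J_i=\gen{f_i}\cap\gen{f_1,\dots,f_{i-1}}$. This complex is void for $i=1$ and
pure of dimension $1$ for $i>1$. The tetrahedron $f_i+v$ meets its predecessors
in
\[
(v*J_i)\cup(\gen{f_i}\cap D).
\]
For $i\le r$ the second term is $\gen{f_i}$. For $i>r$ it lies in $M_W$, hence
in $J_i$. In both cases the union is pure of dimension $2$. This completes the
induction.

If $\dim\Gamma=3$, we have now shelled $\pure_3(\Gamma)$. Its triangles
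generate a strongly connected complex, which extends to $\pure_2(\Gamma)$ by
Proposition~\ref{prop:extend}. This continues the shelling through the
$2$-dimensional facets of $\Gamma$. If $\dim\Gamma=2$, we apply the same
proposition starting from a single triangle. Since $\pure_1(\Gamma)$ is
connected or void, the $1$-dimensional facets can be listed next. The isolated
vertices come last.
\end{proof}

\begin{cor}\label{cor:coincide}
In dimensions at most $3$, the obstructions to shellability are exactly the
obstructions to sequential Cohen-Macaulayness, over any field or over
$\mathbb Z$.
\end{cor}
\begin{proof}
The obstructions to $\mathcal P$ are the complexes that are minimal, under
restriction, among those that are not hereditary-$\mathcal P$. So
Theorem~\ref{thm:main} gives the statement over a field. Sequential
Cohen-Macaulayness over $\mathbb Z$ follows from shellability and implies
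sequential Cohen-Macaulayness over $\K$, which gives the remaining case.
\end{proof}

\section{The number of vertices of 3-dimensional obstructions}\label{sec:bound}

In this section we prove the $3$-dimensional counterpart of
Theorem~\ref{thm:wachs}.

\begin{thm}\label{thm:ten}
Every $3$-dimensional obstruction to shellability has at most $10$ vertices,
and some have exactly $10$. In particular, there are only finitely many.
\end{thm}

The upper bound rests on the following lemma. Its first step is closely
related to the subadditivity of syzygy degrees of monomial ideals, proved by
Adiprasito, Bj\"orner, Hakavuori, Margaritis and Welker \cite{ABHMW}. We give
a direct argument for the case we need.

\begin{lemma}\label{lem:ten}
Let $\cH$ be a nonempty family of $4$-element subsets of a set $V$ with
$|V|\ge11$. Suppose $\gen{\cH[X]}$ is void or Cohen-Macaulay for every
$X\subsetneq V$. Then $\rH_j(\gen{\cH})=0$ for $j\le2$.
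\end{lemma}
\begin{proof}
Let $R$ be the complex with vertex set $\cH$ whose faces are the subfamilies
with union different from $V$. For $X\subsetneq V$, the family $\cH[X]$ is a
simplex of $R$.

\textit{Step 1: $\rH_j(R)=0$ for $j\le2$.} Any two vertices of $R$ span an
edge, so $R$ is connected. We use ordered chains, with repeated vertices
allowed, and write $*$ for concatenation. Call an edge $(F,F')$ \textit{short}
if $|F\cap F'|=3$, and call a $1$-chain short if all its edges are short. Two
short edges involve at most $10$ elements of $V$. Hence the concatenation of a
short chain with a vertex, or with another short chain, is a chain of $R$.

Let $\epsilon=(F,F')$ be any edge. By strong connectivity, the simplex
$\cH[F\cup F']$ contains a short chain $p(\epsilon)$ with boundary $F'-F$. It
also contains a $2$-chain $q(\epsilon)$ with boundary $\epsilon-p(\epsilon)$.
Extend $p$ and $q$ linearly, and fix $F_0\in\cH$. A $1$-cycle $z$ is
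homologous to the cycle $p(z)$, which is the boundary of $F_0*p(z)$.

Now let $T=(F,F',F'')$ be a triangle of $R$, and put $\gamma=p(\partial T)$.
The chains $T-q(\partial T)$ and $F*\gamma$ both have boundary $\gamma$, and
both lie in the simplex $\cH[F\cup F'\cup F'']$. So they differ by a boundary.
Moreover,
\[
\partial\bigl(p(F_0,F)*\gamma\bigr)=F*\gamma-F_0*\gamma .
\]
Thus $T-q(\partial T)-F_0*p(\partial T)$ is a boundary for every $T$. By
linearity, every $2$-cycle of $R$ is a boundary.

\textit{Step 2.} Let $\Delta=\gen{\cH}$, and let $\Sigma$ be the barycentric
subdivision of its $2$-skeleton. For each vertex $\sigma$ of $\Sigma$, choose
$F_\sigma\in\cH$ containing $\sigma$. Along a simplex of $\Sigma$, the union of
the sets $F_\sigma$ has at most $4+3+2=9$ elements. So $\sigma\mapsto F_\sigma$
defines a simplicial map $\lambda:\Sigma\to R$.

To a face of $R$ with union $X$, assign the complex $\gen{\cH[X]}$. It has no
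reduced homology in degrees $\le2$. By the acyclic carrier theorem, there is an
augmentation-preserving chain map $\mu$ from $R$ to $\Delta$, defined in
degrees $\le3$ and carried by this assignment. Let $\iota:\Sigma\to\Delta$ be a
simplicial map sending each $\sigma$ to one of its elements. Both $\mu\lambda$
and $\iota$ carry a simplex $s$ of $\Sigma$ into
$\gen{\cH[\bigcup_{\sigma\in s}F_\sigma]}$. So they are chain homotopic, again
by the carrier theorem. For $j\le2$, the map $\iota$ is onto $\rH_j(\Delta)$,
while $\mu\lambda$ factors through $\rH_j(R)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ten}]
By Corollary~\ref{cor:coincide}, we may work with sequential
Cohen-Macaulayness. Suppose a $3$-dimensional obstruction $\Gamma$ has at least
$11$ vertices. By Theorem~\ref{thm:wachs}, a complex of dimension at most $2$
that is not sequentially Cohen-Macaulay has a restriction to at most $7$
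vertices that is not sequentially Cohen-Macaulay either.

If the $2$-skeleton of $\Gamma$ were such a complex, then $\Gamma$ would fail
the property on at most $7$ vertices. If a vertex link of $\Gamma$ were such a
complex, then $\Gamma$ would fail it on at most $8$ vertices, by
Proposition~\ref{prop:standard}~(ii). Both are impossible. So $\pure_i(\Gamma)$
is Cohen-Macaulay for $i\le2$, and so is every vertex link of
$\pure_3(\Gamma)$. By Lemma~\ref{lem:ten}, $\pure_3(\Gamma)$ is then
Cohen-Macaulay as well. This is a contradiction.

For sharpness, let $d\ge1$, and let $I$ be the complex of independent sets of
a cycle on $3d+1$ vertices. Kozlov \cite{K} showed that $I$ is homotopy
equivalent to $S^{d-1}$. Every maximal independent set has at least $d+1$
elements. So the $d$-skeleton of $I$ is pure and has $\rH_{d-1}\ne0$, and
therefore it is not shellable. All proper restrictions of $I$ are shellable
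\cite{Wo1}, and hence so are their $d$-skeletons. Thus the $d$-skeleton of $I$
is an obstruction with $3d+1$ vertices. Take $d=3$.
\end{proof}

\begin{cor}
A complex of dimension at most $3$ is hereditary-shellable if and only if all
its restrictions to at most $10$ vertices are shellable. In particular, this
property can be decided in polynomial time.
\end{cor}

By comparison, shellability itself is NP-complete already in dimension $2$
\cite{GPPTW}.

\section{Obstructions to partitionability}\label{sec:part}

By Theorems~\ref{thm:wachs} and \ref{thm:hk}, there are finitely many
obstructions to partitionability of dimension at most $2$. We show that this
range cannot be enlarged.

\begin{thm}\label{thm:part}
For every $d\ge3$, there are infinitely many $d$-dimensional obstructions to
partitionability that are obstructions neither to shellability nor to
sequential Cohen-Macaulayness.
\end{thm}

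The construction starts from a pure complex whose Euler characteristic forbids
a partition. A single additional $1$-dimensional facet would repair this. We
add a cyclic sequence of triangles so that such a facet appears as soon as the
sequence is broken.

For $n\ge1$, take four disjoint classes of vertices
\[
V_1=\{y,u_1,\dots,u_n\},\quad V_2=\{z,v_1,\dots,v_n\},\quad
V_3=\{a,a'\},\quad V_4=\{b,b'\},
\]
and put $u_{n+1}=u_1$. A set is \textit{rainbow} if it meets each class at most
once. Let $Q_n$ consist of all rainbow sets except
\[
\{y,z,a',b'\}\qquad\text{and}\qquad\{u_i,v_j,a,b\}\quad(1\le i,j\le n).
\]
This is a pure $3$-dimensional complex, and
\begin{equation}\label{eq:euler}
\sum_{\sigma\in Q_n}(-1)^{|\sigma|}
=\prod_{i=1}^4(1-|V_i|)-(n^2+1)=-1 .
\end{equation}
Let $\Gamma_n$ be obtained from $Q_n$ by adding the following triangles with
their subsets.
\begin{description}
\item[Type 1:] $\{u_i,u_j,w\}$ with $i\ne j$ and $w\notin V_1$, and
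$\{v_i,v_j,w\}$ with $i\ne j$ and $w\notin V_2$.
\item[Type 2:] $\{y,u_i,v_i\}$ and $\{z,v_i,u_{i+1}\}$, for $1\le i\le n$.
\end{description}
Each added triangle has exactly one \textit{monochromatic} edge, that is, an
edge inside a class. The facets of $\Gamma_n$ are the added triangles and the
tetrahedra of $Q_n$.

\begin{lemma}\label{lem:nonpart}
$\Gamma_n$ is not partitionable.
\end{lemma}
\begin{proof}
Give a face $\rho$ the weight $(-1)^{|\rho|}$, and consider an interval
$[\tau,\sigma]$ with $\sigma$ a facet. We show that its faces in $Q_n$ have
nonnegative total weight. Then a partition would contradict \eqref{eq:euler}.

If $\sigma$ is a tetrahedron, the total is $1$ when $\tau=\sigma$, and $0$
otherwise. Let $\sigma$ be a triangle with monochromatic edge $e$. The faces of
the interval in $Q_n$ are those not containing $e$. If $e\subseteq\tau$, there
are none. Otherwise the whole interval has weight $0$. Its faces containing $e$
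are $e$ and $\sigma$, or $\sigma$ alone, with total weight $0$ or $-1$. So the
remaining faces have total weight $0$ or $1$.
\end{proof}

Call a vertex set $X$ \textit{full} if it contains $y,z,a,a',b,b'$, at least
one $u_i$, and at least one $v_j$.

\begin{lemma}\label{lem:Q}\mbox{}
\begin{enumerate}
\item If $X$ is not full, then $Q_n[X]$ is partitionable.
\item If $X$ is full and $x\in\{y,z,a\}$, then the faces of $Q_n[X]$ other
than $\{x\}$ can be partitioned into intervals, one ending at each facet.
\end{enumerate}
\end{lemma}
\begin{proof}
The complex $Q_n[X]$ arises from a restriction of $Q_1$ by repeatedly
duplicating $u_1$ and $v_1$. Here a duplicate $w'$ of $w$ is a new vertex that
is not adjacent to $w$ and has the same link. Partitions of the kinds in (i)
and (ii) survive this operation: for each interval $[\tau,\sigma]$ with
$w\in\sigma$, add the interval $[\tau-w+w',\,\sigma-w+w']$. So we may assume
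$n=1$, and we write $u=u_1$ and $v=v_1$.

(i) Let $J$ be the complex of all rainbow subsets of $X$. The two tetrahedra
omitted from $Q_1$ together contain all eight vertices. So $Q_1[X]$ is $J$ with
at most one facet $\sigma$ removed. Mark one vertex in each class that meets
$X$ twice, choosing the marks inside $\sigma$ if a facet is removed. For a
facet $\rho$ of $J$, let $\tau_\rho$ be its set of marked vertices. The
intervals $[\tau_\rho,\rho]$ partition $J$. If $\sigma$ is removed, write
$\sigma\setminus\tau_\sigma=\{x_1,\dots,x_r\}$ and replace its interval by
\[
[\tau_\sigma\cup\{x_1,\dots,x_{i-1}\},\ \sigma-x_i]\qquad(1\le i\le r).
\]
The sets $\sigma-x_i$ are facets of $Q_1[X]$, so this is a partition.

(ii) The automorphism group of $Q_1$ is transitive on the vertices, so we may
assume $x=y$. Let $O$ be the octahedral sphere of rainbow subsets of
$V_2\cup V_3\cup V_4$, and put $f=\{v,a,b\}$ and $f'=\{z,a',b'\}$. The cone
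$u*(O\setminus\{f\})$ is partitionable by the marking argument above. It
contains all faces of $Q_1$ that avoid $y$, except $f$. We cover $f$ and $f+y$
by the interval $[f,f+y]$.

Finally, put $(w_0,\dots,w_5)=(v,a',b,z,a,b')$, with indices modulo $6$. The
triangles of $O$ other than $f$ and $f'$ are $\{w_i,w_{i+1},w_{i+2}\}$. Its
twelve edges are $w_iw_{i+1}$ and $w_iw_{i+2}$. Hence the six intervals
\[
[\{y,w_i\},\ \{y,w_i,w_{i+1},w_{i+2}\}]
\]
partition the remaining faces other than $\{y\}$.
\end{proof}

Let $\Gamma_n^+$ be $\Gamma_n$ with the edge $aa'$ added as a facet.

\begin{lemma}\label{lem:restr}
Every proper restriction of $\Gamma_n$ is partitionable, and $\Gamma_n^+$ is
hereditary-partitionable.
\end{lemma}
\begin{proof}
Let $X\subsetneq V(\Gamma_n)$. Suppose first that $X$ meets at least three
classes. Then each facet of $Q_n[X]$ has at least three vertices, so it is a
facet of $\Gamma_n[X]$. Each face of $\Gamma_n[X]$ outside $Q_n[X]$ contains
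exactly one monochromatic edge $e$. If $e$ is a facet of $\Gamma_n[X]$, we
cover it by $[e,e]$. Otherwise we use $[e,f]$ for one triangle $f\supset e$,
and $[f',f']$ for each other triangle $f'\supset e$. If $X$ is not full,
Lemma~\ref{lem:Q}~(i) completes the partition.

If $X$ is full, it contains some but not all terms of the cyclic sequence
$u_1,v_1,u_2,v_2,\dots,u_n,v_n$. So for some $i$, either $u_i\in X$ and
$v_i\notin X$, or $v_i\in X$ and $u_{i+1}\notin X$. In the first case, $yu_i$
is a facet of $\Gamma_n[X]$. We give it the interval $[\{y\},yu_i]$ instead of
$[yu_i,yu_i]$, and apply Lemma~\ref{lem:Q}~(ii) with $x=y$. In the second case
we use $zv_i$ and $x=z$ in the same way.

Now suppose $X$ meets at most two classes. We show that $\Gamma_n[X]$ is
shellable. Its graph is connected or has no edges, so it suffices to shell its
triangles. Let $p$ and $q$ be the numbers of vertices $u_i$ and $v_j$ in $X$.
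If there is no triangle of type 1, then either there is no triangle at all or
$p=q=1$. In the latter case there are at most two triangles, and if there are
two they share an edge.

Otherwise, the triangles of type 1 generate the pure $2$-skeleton of a join of
two graphs. Each of these graphs is a complete graph together with isolated
vertices. So these triangles have a shelling by
Proposition~\ref{prop:standard}~(iii). Consider a triangle
$\{y,u_i,v_i\}\subseteq X$. Since $p\ge2$ or $q\ge2$, its edge $u_iv_i$ lies
in a triangle of type 1. If $q\ge2$, so does $yv_i$. If $q=1$, no other
triangle of $\Gamma_n[X]$ contains $y$. In both cases it can be attached, and
the same argument applies to $\{z,v_i,u_{i+1}\}$. This proves the first
statement.

For $\Gamma_n^+[X]$ with $\{a,a'\}\subsetneq X\subsetneq V(\Gamma_n)$, add the
interval $[aa',aa']$ to a partition of $\Gamma_n[X]$. The other proper
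restrictions are restrictions of $\Gamma_n$ or a single edge. For $\Gamma_n^+$
itself, use $[\{a\},aa']$, Lemma~\ref{lem:Q}~(ii) with $x=a$, and the intervals
above for the monochromatic edges of $\Gamma_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:part}]
Let $S$ be a set of $d-3$ new vertices, and put
\[
\Gamma_n^d=\{\sigma\cup\rho:\sigma\subseteq S,\ \rho\in\Gamma_n\}\ \cup\
\{\sigma\cup\{a,a'\}:\sigma\subsetneq S\}.
\]
This complex has dimension $d$, and $\Gamma_n^3=\Gamma_n$. The link of $S$ is
$\Gamma_n$, so $\Gamma_n^d$ is not partitionable by Lemma~\ref{lem:nonpart}.

Consider a proper restriction to $S'\cup X$, where $S'\subseteq S$ and
$X\subseteq V(\Gamma_n)$. If $S'\ne S$, it is an iterated cone over
$\Gamma_n^+[X]$, which is partitionable by Lemma~\ref{lem:restr}. If $S'=S$,
then $X\ne V(\Gamma_n)$. The faces not containing $aa'$ form an iterated cone
over $\Gamma_n[X]$, which is partitionable by the same lemma. The faces
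containing $aa'$, if there are any, are partitioned by a shelling of the
boundary of the simplex $S$. Hence $\Gamma_n^d$ is an obstruction to
partitionability. It has $2n+d+3$ vertices.

For $n\ge2$, the restriction to $S\cup V(Q_1)$ is proper. In it, the link of
$S$ has pure $3$-skeleton $Q_1$. By \eqref{eq:euler}, $Q_1$ is not
Cohen-Macaulay, since for a $3$-dimensional Cohen-Macaulay complex that sum is
$\dim\rH_3\ge0$. So this restriction is neither sequentially Cohen-Macaulay nor
shellable, and $\Gamma_n^d$ is not an obstruction to either property.
\end{proof}

\begin{remark}
The complex $\Gamma_1^+$ has $8$ vertices and is hereditary-partitionable, but
it is not sequentially Cohen-Macaulay. By Theorems~\ref{thm:hk} and
\ref{thm:main}, hereditary partitionability is therefore strictly weaker than
the other two hereditary properties in dimension $3$, and in no smaller
dimension.
\end{remark}

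\section{Toward higher dimensions}\label{sec:higher}

Some bound on the dimension is necessary in Theorem~\ref{thm:main}. Hall
\cite{Ha} found a partial shelling of the boundary of a cross-polytope that
cannot be completed; see also \cite{CCMW}. The remaining facets generate a ball
$\Delta$. It is not shellable, since the reverse of a shelling would complete
the partial one. The facets of $\Delta$ form an admissible family, because
those inside a given vertex set, if there are any, generate the star of a face.
Adding all vertex sets of size $\dim\Delta$ thus gives a nonshellable
hereditary-sequentially Cohen-Macaulay complex.

Our proof meets a difficulty already in dimension $4$. It would need a version
of Proposition~\ref{prop:extend} for tetrahedra. That version is false, because
the $3$-skeleton of a simplex need not be extendably shellable, as shown by
Bolognini and Sentinelli \cite{BS}.

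\begin{question}
Are there only finitely many $4$-dimensional obstructions to shellability?
\end{question}

The largest obstructions to sequential Cohen-Macaulayness of dimensions $1$,
$2$ and $3$ have $4$, $7$ and $10$ vertices. The proof of
Theorem~\ref{thm:ten} gives one with $3d+1$ vertices in every dimension $d$.

\begin{question}
Does every $d$-dimensional obstruction to sequential Cohen-Macaulayness have
at most $3d+1$ vertices?
\end{question}

\end{document}
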